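\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Lk}{link}
\DeclareMathOperator{\rank}{rank}

\title{Tight complexes in 3-space are perfect: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2012, Adiprasito and Benedetti showed that tight complexes in $\R^3$, and tight $3$-manifolds in any $\R^k$, carry perfect discrete Morse functions. We prove this by a single induction on the number of faces, without exact sequences, planar topology, or Morse functions on links. The proof applies to every tight polytopal $3$-complex in which each $2$-face lies in at most two $3$-faces. A short additional argument recovers non-evasiveness in the acyclic simplicial case.
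\end{abstract}

\section{Introduction}

Three properties of a finite polytopal complex $C$ play a role in this note: tightness, thinness and perfection. We show that the first two together imply the third. Coefficients are in $\Z_2$ throughout, except in Remark~\ref{rem:fields}, which treats arbitrary fields.

\textsc{Tightness} is a homological substitute for convexity; see K\"uhnel~\cite{Kuehnel}. Suppose that $C$ is realized in $\R^k$, with underlying space $|C|$, and let $\pi$ be a nonzero vector. The realization is \emph{$\pi$-tight} if for every halfspace $h^+=\{x : \langle \pi,x\rangle \ge t\}$ and every $i$, the map $H_i(h^+\cap|C|)\to H_i(|C|)$ is injective. (Open halfspaces would serve equally well below.) It is \emph{tight} if this holds for almost all $\pi$. We call $\pi$ \emph{generic} if $\langle\pi,-\rangle$ is injective on the vertices. The non-generic vectors lie in finitely many hyperplanes, so a tight complex is $\pi$-tight for some generic $\pi$.

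\textsc{Thinness} is our shorthand for an incidence condition: $C$ is \emph{thin} if $\dim C\le 3$ and each $2$-face lies in at most two $3$-faces. Complexes in $\R^3$ are thin, because there is room for only one $3$-face on each side of a $2$-face. All $3$-manifolds, with or without boundary, are thin as well. Thinness passes to subcomplexes.

\textsc{Perfection} comes from Forman's discrete Morse theory~\cite{Forman}. A \emph{discrete Morse function} assigns integers to the non-empty faces of $C$, weakly increasing with respect to inclusion, so that each value attained belongs either to a single face or to exactly two faces, one containing the other. A face that does not share its value is \emph{critical}. The function is \emph{perfect} if, for every $i$, the number of critical $i$-faces is the Betti number $\beta_i(C)$. A complex that has such a function is also called perfect.

\medskip
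Chillingworth~\cite{Chil} proved that linear triangulations of convex $3$-polytopes are collapsible. His theorem is the acyclic case of the following result \cite[Theorems~2.6 and~2.7]{AB}.

\begin{theorem}[Adiprasito--Benedetti]\label{thm:AB}
Let $C$ be a simplicial complex in $\R^3$, or a triangulated $3$-manifold in some $\R^k$. If $C$ is $\pi$-tight for some generic $\pi$, then $C$ is perfect.
\end{theorem}

The proof in~\cite{AB} deletes an extreme vertex $v$, together with all faces containing it. To account for so large a change, it shows that the deletion is still $\pi$-tight, and it derives from the Mayer--Vietoris sequence a formula relating the Betti numbers of the complex, the deletion and the link. A second induction shows that planar complexes are perfect. Finally, a perfect Morse matching on the link is lifted to the star and merged with one on the deletion. Related constructions, which are optimal relative to a given ordering of the vertices, are due to Robins, Wood and Sheppard~\cite{RWS} for cubical grids and to Fugacci, Landi and Varl{\i}~\cite{FLV} for combinatorial manifolds, both in dimension at most~$3$.

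We keep the order in which \cite{AB} treats the vertices, but we take smaller steps. The key observation is that, once tightness is phrased in terms of this order, it is inherited by \emph{every} complex between $C$ and the deletion of $v$. So we need only find one good move at $v$, and the induction takes care of all the others. If some free face contains $v$, we collapse it. If none does, tightness produces a cycle through $v$, and we remove one facet of that cycle. Neither the homology of the link nor a Morse function on it is needed. The two cases of Theorem~\ref{thm:AB} become a single statement, which also covers the polytopal $3$-manifolds considered in the journal version of~\cite{AB}.

\begin{mainthm}[Lemma~\ref{lem:order} \& Theorem~\ref{thm:perfect}]\label{main:perfect}
Let $C$ be a thin polytopal complex in $\R^k$. If $C$ is $\pi$-tight for some generic $\pi$, then $C$ is perfect.
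\end{mainthm}

For acyclic complexes in $\R^3$, Adiprasito and Benedetti also obtain \textsc{non-evasiveness}, a strengthening of collapsibility studied by Kahn, Saks and Sturtevant~\cite{KSS}. Here too, thinness can replace the embedding in $\R^3$.

\begin{mainthm}[Lemma~\ref{lem:order} \& Theorem~\ref{thm:NE}]\label{main:NE}
If the complex in Main Theorem~\ref{main:perfect} is simplicial and acyclic, then it is non-evasive.
\end{mainthm}

The individual tools are well known. Building a Morse function from collapses and facet removals is a standard heuristic, used for instance by Benedetti and Lutz~\cite{BL}, and the algorithm of~\cite{RWS} performs the inverse moves, vertex by vertex. The effect of one facet on the Betti numbers underlies the incremental algorithm of Delfinado and Edelsbrunner~\cite{DE}. The case distinction in Lemma~\ref{lem:move} rests on the same elementary facts that make graphs and surfaces perfect; compare \cite[Lemma~2.3]{AB} and~\cite{LLT}. What this note contributes is the inductive scheme that makes these tools sufficient. No result of~\cite{AB} is used.

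\section{Main Results}

In this section we translate $\pi$-tightness into a property of a vertex ordering ({\bf Lemma~\ref{lem:order}}), and we show that a thin complex with such an ordering is perfect ({\bf Theorem~\ref{thm:perfect}}).

Faces are non-empty, but a complex may be empty. A \emph{facet} is an inclusion-maximal face. A face $\sigma$ is \emph{free} if it is properly contained in exactly one face $\tau$. In that case $C\setminus\{\sigma,\tau\}$ is a subcomplex and a deformation retract of $C$; passing to it is an \emph{elementary collapse}. For a vertex $v$, we write $C-v$ for the subcomplex of faces that miss $v$. A \emph{$d$-chain} is a sum of $d$-faces modulo $2$. The boundary $\partial$ sends a $d$-face to the sum of its $(d-1)$-faces, and a vertex to $0$. A \emph{cycle} is a chain with zero boundary.

Given an ordering $v_1,\dots,v_n$ of the vertices and $0\le j\le n$, let $C_j$ consist of the faces whose vertices all lie in $\{v_1,\dots,v_j\}$. The ordering is \emph{tight} if, for every $j$,
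\begin{equation}\label{eq:tight}
\text{each cycle of $C_j$ that bounds in $C$ already bounds in $C_j$.}
\end{equation}
Equivalently, all the maps $H_i(C_j)\to H_i(C)$ are injective. This is the usual combinatorial form of tightness~\cite{Kuehnel}, and the first lemma is standard.

\begin{lemma}\label{lem:order}
If $C$ is $\pi$-tight and $\pi$ is generic, then listing the vertices by decreasing value of $\langle\pi,-\rangle$ gives a tight ordering.
\end{lemma}

\begin{proof}
Fix $j$. Choose $h^+$ so that it contains exactly the vertices $v_1,\dots,v_j$ and has no vertex on its boundary. It suffices to retract $h^+\cap|C|$ onto $|C_j|$, for then both maps
\[H_i(|C_j|)\longrightarrow H_i(h^+\cap|C|)\longrightarrow H_i(|C|)\]
are injective. Every face $P\notin C_j$ has a relative interior point $p$ outside the closure of $h^+$. Radial projection from $p$ retracts $h^+\cap P$ onto its part in the relative boundary of $P$, because $\langle\pi,-\rangle$ increases along any ray from $p$ that meets $h^+$. Apply these retractions in order of decreasing $\dim P$, extending each by the identity.
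\end{proof}

From now on the geometry can be forgotten.

\begin{lemma}\label{lem:between}
Let $v$ be the last vertex in a tight ordering of $C$. If $D$ is any complex with $C-v\subseteq D\subseteq C$, then the induced ordering of $D$ is tight.
\end{lemma}

\begin{proof}
For $j<n$ we have $D_j=C_j$, and a cycle that bounds in $D$ also bounds in $C$. For the whole of $D$, condition~\eqref{eq:tight} is trivial.
\end{proof}

\begin{lemma}\label{lem:move}
Let $v$ be the last vertex in a tight ordering of a thin complex $C$. Then $v$ belongs to a free face, or to a facet that occurs in some cycle of $C$.
\end{lemma}

\begin{proof}
Assume that no free face contains $v$, and let $d$ be the largest dimension of a face containing $v$. The $d$-faces containing $v$ are facets, and no $(d-1)$-face containing $v$ lies in exactly one of them. We claim that some non-empty sum $y$ of these facets has its boundary in $C-v$.

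\smallskip
\begin{compactitem}[ --- ]
\item If $d=0$, take $y=v$.
\item If $d=1$, take the sum of two edges at $v$.
\item If $d=2$, regard the edges at $v$ as the nodes of a graph, and each $2$-face at $v$ as an arc joining its two edges at $v$. This graph has an arc and no node of degree one, so it contains a circuit. Take the sum of the $2$-faces in that circuit.
\item If $d=3$, take the sum of all $3$-faces at $v$. By thinness, each $2$-face at $v$ lies in none or in exactly two of them.
\end{compactitem}
\smallskip

\noindent Now $\partial y$ is a cycle of $C-v=C_{n-1}$ that bounds in $C$. By~\eqref{eq:tight}, $\partial y=\partial x$ for some $d$-chain $x$ of $C-v$. Then $y-x$ is a cycle. Every facet in $y$ occurs in it, since no face in $x$ contains $v$.
\end{proof}

\begin{theorem}\label{thm:perfect}
Every thin complex $C$ with a tight ordering is perfect.
\end{theorem}

\begin{proof}
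We use induction on the number of faces; the empty complex is perfect. Let $v$ be the last vertex. By Lemma~\ref{lem:move}, one of the following moves is available.

\smallskip
\begin{compactenum}[(i)]
\item \emph{A free face $\sigma$ contains $v$.} Let $\tau$ be the face properly containing $\sigma$, and set $D=C\setminus\{\sigma,\tau\}$. Then $C$ and $D$ have the same Betti numbers.
\item \emph{A facet $\tau$ contains $v$ and occurs in a cycle.} Set $D=C\setminus\{\tau\}$. The cycle expresses $\partial\tau$ as the boundary of a chain of $D$, so each boundary map $\partial_i$ has the same rank for $C$ as for $D$. Since
\[\beta_i=\#\{i\text{-faces}\}-\rank\partial_i-\rank\partial_{i+1},\]
passing from $D$ to $C$ raises $\beta_{\dim\tau}$ by one and changes no other Betti number.
\end{compactenum}
\smallskip

\noindent In both cases $D$ is thin and contains $C-v$. By Lemma~\ref{lem:between} and induction, $D$ has a perfect discrete Morse function. Extend it to $C$ by giving the removed faces one common value, larger than all the others. This creates no critical face in case~(i), and exactly the critical face $\tau$ in case~(ii). So the extension is perfect.
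\end{proof}

Together with Lemma~\ref{lem:order}, this proves Main Theorem~\ref{main:perfect}, and hence Theorem~\ref{thm:AB}.

\begin{rem}\label{rem:fields}
For complexes in $\R^3$ and for subcomplexes of polytopal $3$-manifolds, the proof works over any field, provided tightness and Betti numbers both refer to that field. The two classes are closed under taking subcomplexes, so the only thing to add is a choice of signs for the chain $y$ in Lemma~\ref{lem:move}.

Orient all edges at $v$ away from $v$. For $d=1$, take the difference of two of them. For $d=2$, let $e_1,\dots,e_r,e_{r+1}=e_1$ be the nodes of the circuit, and orient its $i$-th polygon so that the boundary is $e_i-e_{i+1}$ plus a chain of $C-v$. For $d=3$, give all $3$-faces at $v$ the orientation of $\R^3$, or that of the open star of $v$ in the ambient manifold. This open star is a contractible manifold, hence orientable. In each case the terms of $\partial y$ containing $v$ cancel in pairs.
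\end{rem}

\section{Non-evasiveness without planarity}

In this section we prove Main Theorem~\ref{main:NE} ({\bf Theorem~\ref{thm:NE}}). All complexes are now simplicial, and \emph{acyclic} means having the homology of a point. A complex is \emph{non-evasive} if it is a single vertex or, recursively, if it has a vertex with non-evasive link and non-evasive deletion. For example, paths are non-evasive.

Let $K$ be an acyclic complex with at least two vertices, and let $w$ be one of them. Then $K$ is the union of $K-w$ and the cone $w*\Lk(w,K)$, and these meet in $\Lk(w,K)$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
\widetilde H_i(\Lk(w,K))\;\cong\;\widetilde H_i(K-w)\qquad\text{for all } i.
\end{equation}

We also use the \emph{blocks} of a connected graph, that is, its maximal connected subgraphs without a cut vertex of their own. The blocks partition the edges, each circuit lies in a single block, and some block contains at most one cut vertex of the whole graph \cite[Section~3.1]{Diestel}.

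\begin{lemma}\label{lem:NE}
Let $L$ be an acyclic complex of dimension at most $2$ in which no edge lies in more than two triangles. Then $L$ is non-evasive.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, which we may assume to be at least two. In the graph of $L$, choose a block $B$ containing at most one cut vertex. A triangle with one edge in $B$ has all its edges in $B$. If every edge of $B$ lay in two triangles, these triangles would therefore form a nonzero $2$-cycle, contradicting $H_2(L)=0$. So some edge $e$ of $B$ lies in at most one triangle. Let $w$ be an endpoint of $e$ that is not a cut vertex.

Since $L-w$ is connected, \eqref{eq:MV} shows that the graph $\Lk(w,L)$ is connected. Its vertices have degree at most two, and the other endpoint of $e$ has degree at most one. So $\Lk(w,L)$ is a path, possibly a single vertex. By~\eqref{eq:MV} again, $L-w$ is acyclic, and by induction it is non-evasive. Hence so is $L$.
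\end{proof}

\begin{theorem}\label{thm:NE}
Every acyclic thin simplicial complex $C$ with a tight ordering is non-evasive.
\end{theorem}

\begin{proof}
Suppose that $C$ has at least two vertices, and let $v$ be the last. The homology of $C-v$ injects into that of $C$, so $C-v$ is acyclic. By Lemma~\ref{lem:between} and induction on the number of vertices, it is non-evasive. By~\eqref{eq:MV}, $\Lk(v,C)$ is acyclic too. As $C$ is thin, this link satisfies the hypotheses of Lemma~\ref{lem:NE}, so it is non-evasive.
\end{proof}

\begin{corollary}[{Adiprasito--Benedetti~\cite[Corollary~2.8]{AB}}]
Any linear triangulation of a convex $3$-polytope is non-evasive.
\end{corollary}

\begin{proof}
Such a triangulation is thin and acyclic. It is $\pi$-tight for every $\pi$, since it meets each halfspace in a convex set, possibly empty. Apply Lemma~\ref{lem:order} and Theorem~\ref{thm:NE}.
\end{proof}

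\section{Higher dimensions and limits of the method}

In the definition of thinness, ``two'' cannot be replaced by ``three''. This is shown by a complex that appears in \cite[Theorem~4.1]{AB}.

\begin{example}
Let $H$ be a triangulation of Bing's house~\cite{Bing}, a contractible $2$-complex in which every edge lies in two or three triangles. In its suspension $S$, every triangle lies in two or three tetrahedra. Order the vertices of $S$ so that one apex comes first and the other comes last. For $0<j<n$ the complex $S_j$ is a cone, so the ordering is tight. However, $S$ is acyclic and has no free face. Since an acyclic perfect complex can be reduced to a vertex by elementary collapses \cite[Theorem~3.3]{Forman}, $S$ is not perfect.
\end{example}

The bound on the dimension enters the proof of Theorem~\ref{thm:perfect} only through the construction of the chain $y$. For subcomplexes of a $4$-manifold, the cases $d=0,1,2$ are unchanged, and for $d=4$ one can again sum all $d$-faces at $v$. The argument breaks down only for $d=3$, where a $2$-face may now lie in many $3$-faces. In particular, it does not settle the four-dimensional case of Lickorish's conjecture on the collapsibility of linearly subdivided simplices \cite[Problem~5.5]{Kirby}.

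{\small
\begin{thebibliography}{99}
\itemsep=0mm

\bibitem{AB}
{\sc K.~Adiprasito and B.~Benedetti}, Tight complexes in 3-space admit perfect discrete Morse functions. European J. Combin. 45 (2015), 71--84. Statement numbers refer to the preprint \url{arXiv:1202.3390}, dated April 7, 2012.

\bibitem{BL}
{\sc B.~Benedetti and F.~H.~Lutz}, Random discrete Morse theory and a new library of triangulations. Exp. Math. 23 (2014), 66--94.

\bibitem{Bing}
{\sc R.~H.~Bing}, Some aspects of the topology of 3-manifolds related to the Poincar\'e conjecture. In Lectures on Modern Mathematics, vol.~II, Wiley, 1964, 93--128.

\bibitem{Chil}
{\sc D.~R.~J.~Chillingworth}, Collapsing three-dimensional convex polyhedra. Proc. Camb. Phil. Soc. 63 (1967), 353--357. Correction in 88 (1980), 307--310.

\bibitem{DE}
{\sc C.~J.~A.~Delfinado and H.~Edelsbrunner}, An incremental algorithm for Betti numbers of simplicial complexes on the 3-sphere. Comput. Aided Geom. Design 12 (1995), 771--784.

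\bibitem{Diestel}
{\sc R.~Diestel}, Graph theory, 5th edition. Springer, Graduate Texts in Math. 173, 2017.

\bibitem{Forman}
{\sc R.~Forman}, Morse theory for cell complexes. Adv. Math. 134 (1998), 90--145.

\bibitem{FLV}
{\sc U.~Fugacci, C.~Landi and H.~Varl{\i}}, Critical sets of PL and discrete Morse theory: a correspondence. \url{arXiv:2001.04767} (2020).

\bibitem{KSS}
{\sc J.~Kahn, M.~Saks and D.~Sturtevant}, A topological approach to evasiveness. Combinatorica 4 (1984), 297--306.

\bibitem{Kirby}
{\sc R.~C.~Kirby}, Problems in low-dimensional topology (1995). \url{http://math.berkeley.edu/~kirby/}.

\bibitem{Kuehnel}
{\sc W.~K\"uhnel}, Tight polyhedral submanifolds and tight triangulations. Springer, Lecture Notes in Math. 1612, 1995.

\bibitem{LLT}
{\sc T.~Lewiner, H.~Lopes and G.~Tavares}, Optimal discrete Morse functions for 2-manifolds. Comput. Geom. 26 (2003), 221--233.

\bibitem{RWS}
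{\sc V.~Robins, P.~J.~Wood and A.~P.~Sheppard}, Theory and algorithms for constructing discrete Morse complexes from grayscale digital images. IEEE Trans. Pattern Anal. Mach. Intell. 33 (2011), 1646--1658.

\end{thebibliography}
}

\end{document}
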